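\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ran}{Ran}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
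\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Observability beyond spectral inequalities]
{Observability beyond spectral inequalities for power growth potentials and sensor sets of decaying density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 93B07; Secondary 35J10, 35K05, 35B60.}
\keywords{Observability, spectral inequality, Schr\"odinger operator, harmonic oscillator, decaying density, complex time.}

\begin{document}

\begin{abstract}
We study the heat equation for $-\Delta+\abs{x}^\tau$ on $\RR^d$, $0<\tau\le2$, observed from sets of local density at least $\exp(-C\jap{x}^\alpha)$. Spectral inequalities can give observability only for $\alpha<\tau/2$. We prove that every such measurable set gives observability in any time as long as $\alpha<\frac\tau2(1+\frac1{d+1})$, and that for $d\ge2$ this is false at $\alpha=\frac\tau2(1+\frac1{d-1})$. The result covers potentials that are analytic in a cone at infinity, and sets with growing gaps. By contrast, for $d\ge2$ and general smooth potentials of the same growth, we show that the threshold $\tau/2$ is optimal. The positive result rests on the subharmonicity of the logarithm of a Schr\"odinger wave along classical trajectories in complex time.
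\end{abstract}
\maketitle

\section{Introduction, results, and discussion}

Let $H=-\Delta+V$ be a nonnegative Schr\"odinger operator in $L^2(\RR^d)$. Its heat semigroup is called \emph{observable} in time $T>0$ from a measurable \emph{sensor set} $\omega\subset\RR^d$ if
\begin{equation}\label{eq:obs}
 \norm{\e^{-TH}g}_{L^2(\RR^d)}^2\le C_\obs^2\int_0^T\norm{\e^{-tH}g}_{L^2(\omega)}^2\dd t
 \quad\text{for all } g\in L^2(\RR^d).
\end{equation}
By duality, this is equivalent to null-controllability with controls supported in $\omega$. The usual route to \eqref{eq:obs} is the Lebeau--Robbiano method \cite{LR}. Its input is a \emph{spectral inequality}
\begin{equation}\label{eq:spec}
 \norm{f}_{L^2(\RR^d)}\le \e^{C\lambda^s}\norm{f}_{L^2(\omega)},
 \qquad f\in\Ran P_\lambda(H),\ \lambda\ge1,
\end{equation}
with an exponent $s<1$, where $P_\lambda(H)=\mathbf 1_{(-\infty,\lambda]}(H)$.

For $V=0$, inequality \eqref{eq:obs} holds exactly for thick sets \cite{EV,WWZZ}. A growing potential allows $\omega$ to thin out at infinity, and the basic question is how fast it may do so. With $\jap{x}=(1+\abs{x}^2)^{1/2}$, the standard way to quantify this is the condition
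\begin{equation}\label{eq:density}
 \frac{\abs{\omega\cap B(x,\rho_0\jap{x}^\beta)}}{\abs{B(x,\rho_0\jap{x}^\beta)}}\ge\gamma^{\jap{x}^\alpha}
 \quad\text{for all } x\in\RR^d,
\end{equation}
where $\rho_0\ge1$, $\gamma\in(0,1/2]$, and $\alpha,\beta\ge0$. Thick sets correspond to $\alpha=\beta=0$. The model example with $\beta=0$ and $\alpha>0$ is the set of finite measure
\begin{equation}\label{eq:model}
 \omega_\alpha=\bigcup_{k\in\ZZ^d}B\bigl(k,2^{-(1+\abs{k}^\alpha)}\bigr).
\end{equation}

Let us recall what is known for $V(x)=\abs{x}^\tau$. For the harmonic oscillator, thick sets were treated in \cite{BJPS}, growing gaps in \cite{MPS}, and decaying densities in \cite{DSV23,AS}. The outcome is observability for $\alpha+\beta<1$. A half-space is not sufficient in this case \cite{Mil08}, whereas for $\tau\in\{4,6,\dots\}$ any set of positive measure is \cite{Mar}. We therefore concentrate on $\tau\le2$.

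General powers were taken up by Dicke, Seelmann, and Veseli\'c \cite{DSV}, whose paper is our starting point. They proved observability from sets such as $\omega_\alpha$ for $\alpha<\tau/3$, and conjectured \eqref{eq:spec} with $s=1/2+\alpha/\tau$, which gives $\alpha<\tau/2$. Zhu and Zhuge \cite{ZZ} proved this conjecture for a class that includes all locally Lipschitz potentials with
\begin{equation}\label{eq:ZZ}
 c\jap{x}^\tau\le V(x),\qquad V(x)+\abs{\nabla V(x)}\le C\jap{x}^\tau .
\end{equation}
Measurable sensor sets were studied in \cite{Zhu} and, on the line, in \cite{Wan,MZ}. In particular, Malinnikova and Zhu \cite{MZ} obtain $s=1/2+(\alpha+\beta)/\tau$ for $d=1$.

For $\tau\le2$, none of these results on \eqref{eq:density} goes beyond $\alpha+\beta<\tau/2$. Better spectral inequalities cannot remove this barrier, since \eqref{eq:spec} fails for $\omega_{\tau/2}$ and every $s<1$; see Theorem~\ref{thm:limits} below. It is known that specially placed sensors, such as suitable points of an interval \cite{Dol}, can observe the heat equation without a spectral inequality. We show that here observability persists beyond the barrier for \emph{every} set satisfying \eqref{eq:density}, however its mass is arranged. We consider the following potentials, where $\BB(x,r)$ denotes a ball in $\CC^d$.

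\begin{assumption}\label{ass}
The potential $V\in L^\infty_{\mathrm{loc}}(\RR^d)$ is nonnegative, and there are $\tau\in(0,2]$, $c_0\in(0,1)$, and $R_0\ge1$ such that, for all $x\in\RR^d$ with $\abs{x}\ge R_0$,
\begin{enumerate}[(i)]
 \item $V(x)\ge c_0\abs{x}^\tau$;
 \item $V$ extends holomorphically to $\BB(x,c_0\abs{x})$, and $\abs{V}\le c_0^{-1}\abs{x}^\tau$ there.
\end{enumerate}
\end{assumption}

Examples are $\abs{x}^\tau$ and $\jap{x}^\tau$ for all $\tau\in(0,2]$, and all positive definite quadratic forms. Our main result is a dynamical substitute for \eqref{eq:spec}, in which $f$ evolves under the Schr\"odinger group for a short time.

\begin{theorem}[Dynamical spectral inequality]\label{thm:main}
Let $V$ satisfy Assumption~\ref{ass}, and let $\omega$ be a measurable set satisfying \eqref{eq:density} with $\alpha>0$ and $\beta\ge0$. Suppose that
\begin{equation}\label{eq:sigma}
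 \sigma:=\beta+\frac{d+1}{d+2}\,\alpha<\frac\tau2,
 \qquad\text{and set}\qquad s:=\frac12+\frac\sigma\tau<1 .
\end{equation}
Then, with a constant $C$ that depends only on $V,d,\alpha,\beta,\rho_0$,
\[
 \norm{f}_{L^2(\RR^d)}\le\Bigl(\frac1\gamma\Bigr)^{C\lambda^s}
 \sup_{\abs{t}\le\lambda^{s-1}}\norm{\e^{-itH}f}_{L^2(\omega)},
 \qquad f\in\Ran P_\lambda(H),\ \lambda\ge1 .
\]
\end{theorem}

For the heat equation this is as useful as \eqref{eq:spec} with the same exponent.

\begin{corollary}[Observability]\label{cor:obs}
Under the hypotheses of Theorem~\ref{thm:main}, inequality \eqref{eq:obs} holds for every $T>0$. For $T\le1$ one can take $C_\obs=\exp(CT^{-s/(1-s)})$, where $C$ now also depends on $\gamma$.
\end{corollary}

For instance, the harmonic heat equation in the plane is null-controllable in any time from every set satisfying \eqref{eq:density} with $\beta=0$ and $\alpha<4/3$; the earlier range was $\alpha<1$. Within the earlier range, the corollary improves the blow-up rate of $C_\obs$ as $T\to0$.

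Here is the idea of the proof for $\beta=0$. Put $K=\sqrt\lambda$ and consider a region where $\omega$ has density $\e^{-L}$. Propagating smallness from $\omega$ to a ball of radius $r$ costs $\e^{CKrL}$. Proofs of \eqref{eq:spec} take $r\approx1$, so that the balls cover everything. We stop at $r\ll1$, and learn only that $\e^{-itH}f$ is as small as $\e^{-Kr}$ on one ball in each unit cell. On average, a classical trajectory spends a fraction $r^d$ of its time in these balls. Along each trajectory, and after removing the classical phase, the wave extends to a polynomially bounded holomorphic function on a half-disc in the lower half of the time plane. Subharmonicity then gives a gain of $Kr^{d+1}$ in the exponent. For trajectories of length $\ell$, passing from the average to an individual one loses $K/\ell$, so $r=\ell^{-1/(d+1)}$ suffices. Returning to the heat semigroup costs $\e^{CK\ell}$. The two costs balance when $\ell=rL$, that is, $\ell=L^{(d+1)/(d+2)}$.

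Section~\ref{sec:limits} states two results on how far Corollary~\ref{cor:obs} can be extended. Section~\ref{sec:analytic} collects the analytic tools, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:obs}. The negative results are proved in Section~\ref{sec:obstructions}.

Throughout, $H$ is defined by its quadratic form and has discrete spectrum. We write $\norm{\cdot}$ for the norm of $L^2(\RR^d)$ and $P_\lambda$ for $P_\lambda(H)$. The letters $c,C$ denote positive constants that may change from line to line, and $X\lesssim Y$ means $X\le CY$. Unless stated otherwise, they depend only on $V,d,\alpha,\beta,\rho_0$.

\section{Limitations and an open problem}\label{sec:limits}

The first result shows that Corollary~\ref{cor:obs} is out of reach of spectral inequalities, and that the gain over $\tau/2$ has to shrink with the dimension.

\begin{theorem}\label{thm:limits}
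Let $V$ satisfy Assumption~\ref{ass}, and let $\omega=\omega_\alpha$ be as in \eqref{eq:model}.
\begin{enumerate}[(a)]
 \item If $\alpha\ge\tau/2$, then \eqref{eq:spec} fails for every $s<1$.
 \item If $d\ge2$ and $\alpha\ge\frac\tau2\cdot\frac d{d-1}$, then \eqref{eq:obs} fails for all sufficiently small $T$.
\end{enumerate}
\end{theorem}

The second shows that for the class \eqref{eq:ZZ} the range $\alpha<\tau/2$ of \cite{ZZ} is optimal for observability itself. Hence part (ii) of Assumption~\ref{ass} cannot be replaced by the bounds \eqref{eq:ZZ}.

\begin{theorem}\label{thm:smooth}
Let $d\ge2$ and $0<\tau\le2$. There is $V\in C^\infty(\RR^d)$ satisfying \eqref{eq:ZZ} for which \eqref{eq:obs} with $\omega=\omega_{\tau/2}$ fails for all sufficiently small $T$. If $\tau<2$ and $\alpha>\tau/2$, then for this $V$ and $\omega=\omega_\alpha$ it fails for every $T>0$.
\end{theorem}

The threshold $\tau/2$ is what one gets by comparing the dissipation $\exp(-T\abs{x}^\tau)$ with a cost $\exp(C\log^2(1/\delta)/T)$ for observing from balls of radius $\delta$. Laurent and L\'eautaud \cite{LL} showed that this dependence on $\delta$ is optimal on general compact manifolds. Theorem~\ref{thm:smooth} is a counterpart of that fact, while Corollary~\ref{cor:obs} shows that the potentials $\abs{x}^\tau$ behave differently.

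Let $\alpha_c$ be the supremum of all $\alpha$ such that every set satisfying \eqref{eq:density} with $\beta=0$ gives observability in every time. Under Assumption~\ref{ass} and for $d\ge2$, our results say that
\[
 \frac\tau2\Bigl(1+\frac1{d+1}\Bigr)\le\alpha_c\le\frac\tau2\Bigl(1+\frac1{d-1}\Bigr).
\]
In particular, $\alpha_c=\frac\tau2\bigl(1+\frac1d+O(d^{-2})\bigr)$. We do not determine $\alpha_c$ exactly, and we leave open whether it equals the upper bound.

\section{Analyticity in spectral subspaces}\label{sec:analytic}

In this section and the next, $V$ satisfies Assumption~\ref{ass}.

\subsection{Holomorphic extension}
We use the ghost dimension of \cite{JL}, together with a second extra variable that absorbs the potential; compare the lifting in \cite{Zhu}.

\begin{lemma}\label{lem:ext}
There is $c_1\in(0,c_0/2)$ such that the following holds for $K\ge1$ and $g\in\Ran P_{K^2}$. First, $\norm{g}_{L^\infty(\RR^d)}\lesssim K^{d/2}\norm{g}$. Second, if $R_0\le\abs{x_0}\le K^{2/\tau}$ and $0<a\le c_1\abs{x_0}$, then $g$ extends holomorphically to $\BB(x_0,a)$, and
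\[
 \sup_{\BB(x_0,a)}\abs{g}\lesssim K^{d/2}\e^{CKa}\norm{g}.
\]
\end{lemma}

\begin{proof}
Since $V\ge0$, we have $\abs{g}\le\e^{\Delta/K^2}\abs{\e^{H/K^2}g}$ pointwise. This gives the first claim. Next, the function
\[
 F(x,t_1,t_2)=\e^{iKt_2}\bigl(\cosh(t_1\sqrt{H+K^2})\,g\bigr)(x)
\]
satisfies $\abs{F}\lesssim K^{d/2}\e^{2K\abs{t_1}}\norm{g}$ and
\[
 \Delta_xF+\partial_{t_1}^2F+\bigl(1+K^{-2}V(x)\bigr)\partial_{t_2}^2F=0 .
\]
Rescale the ball with centre $(x_0,0,0)$ and radius $a'\le c_0\abs{x_0}$ to the unit ball. The coefficient $1+K^{-2}V$ is then at least $1$ at real points, and it is holomorphic and bounded by $1+c_0^{-1}$ on the complex unit ball. By the interior analyticity estimates for elliptic equations \cite{MN}, the rescaled solution $\tilde F$ is real analytic, and
$\abs{\partial^\nu\tilde F(0)}\le C^{\abs{\nu}+1}\nu!\sup_{B(0,1)}\abs{\tilde F}$
with $C=C(d,c_0)$. Thus $g=F(\cdot,0,0)$ extends to $\BB(x_0,ca')$ with the bound $CK^{d/2}\e^{2Ka'}\norm{g}$. Take $a'=a/c$.
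\end{proof}

\subsection{Logarithmic integrals}
The next estimates are of classical Cartan--Remez type; see \cite{Bru,Kov}. We include the short proof.

\begin{lemma}\label{lem:log}
\begin{enumerate}[(a)]
\item Let $\psi\le0$ be subharmonic on $\{\abs{z}<2\}\subset\CC$, and let $\psi(z_0)\ge-N$ for some $\abs{z_0}\le1$ and $N>0$. Then $\int_{-1}^1\e^{-c\psi(x)/N}\dd x\le C$ with absolute constants.
\item Let $B=B(y,r)\subset\RR^d$, and let $\Phi$ be holomorphic on $\BB(y,5r)$ with $\abs{\Phi}\le M$. For measurable $E\subset B$ with $\abs{E}>0$,
\[
 \frac1{\abs{E}}\int_E\log\frac M{\abs{\Phi}}
 \le C_d\,\log\frac{\e\abs{B}}{\abs{E}}\cdot\log\frac M{\sup_B\abs{\Phi}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Riesz representation, $-\psi$ is the sum of a nonnegative harmonic function and the Green potential of a measure $\mu\ge0$. Let $\mu_0$ be the restriction of $\mu$ to $\{\abs{\zeta}\le3/2\}$. For $\abs{z}\le1$ and $\abs{\zeta}\le3/2$, the Green function lies between $c$ and $\log(3/\abs{z-\zeta})$. Evaluating at $z_0$ shows that $\mu_0$ has mass at most $C'N$. Harnack's inequality, applied to the remaining part of $-\psi$, gives
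\[
 -\psi(x)\le CN+\int\log\frac3{\abs{x-\zeta}}\dd\mu_0(\zeta),\qquad x\in[-1,1].
\]
If $\mu_0=0$ we are done. Otherwise, by Jensen's inequality, $\e^{-\psi(x)/(2C'N)}$ is at most a constant times the $\mu_0$-average of $\abs{x-\zeta}^{-1/2}$. Now integrate in $x$.

(b) We may assume that $B=B(0,1)$, $M=1$, and $\Phi$ is not constant. Choose $x_*\in\overline B$ with $\abs{\Phi(x_*)}=\sup_B\abs{\Phi}=:\e^{-N}$. For each unit vector $e\in\RR^d$, apply (a) to $\psi(z)=\log\abs{\Phi(x_*+2ze)}$ with $z_0=0$. Polar coordinates around $x_*$ give $\int_B\abs{\Phi}^{-c/N}\le C_d$. Jensen's inequality on $E$ completes the proof.
\end{proof}

Since the quadratic mean dominates the geometric mean, part (b) yields
\begin{equation}\label{eq:remez}
 \sup_B\abs{\Phi}\ge\frac1M\quad\Longrightarrow\quad
 \norm{\Phi}_{L^2(E)}^2\ge\abs{E}\,M^{-C\log(\e\abs{B}/\abs{E})}.
\end{equation}

\subsection{Bounded regions}
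Near the origin $V$ need not be analytic. There we rely on standard unique continuation.

\begin{lemma}\label{lem:origin}
Let $\omega$ satisfy \eqref{eq:density} with $\beta<1$, and let $R>0$. There is $C_R$, independent of $\gamma$, such that for large $K$ every $f\in\Ran P_{K^2}$ with $\norm{f}=1$ and $\norm{f}_{L^2(B(0,R))}\ge1/2$ satisfies $\norm{f}_{L^2(\omega)}\ge\gamma^{C_RK}$.
\end{lemma}

\begin{proof}
Fix $x_*$ with $\abs{x_*}\ge R_0$ and $5\rho_0\jap{x_*}^\beta\le c_1\abs{x_*}$, and put $B_*=B(x_*,\rho_0\jap{x_*}^\beta)$. Take a ball $U\subset\RR^{d+1}$ centred at the origin that contains $(B_*\cup B(0,R))\times\{0\}$. We use H\"older stability for the elliptic Cauchy problem with a bounded potential \cite{LR,JL,ARRV}. Combined with interior regularity, it provides $\vartheta\in(0,1)$ and $C$ such that
\[
 \norm{F}_{H^2(U)}\le C\norm{F}_{L^2(2U)}^{1-\vartheta}\norm{\partial_tF(\cdot,0)}_{L^2(B_*)}^\vartheta
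\]
whenever $\Delta_{x,t}F=VF$ in $2U$ and $F(\cdot,0)=0$. For $F(\cdot,t)=H^{-1/2}\sinh(t\sqrt H)f$, this and the trace theorem give $\sup_{B_*}\abs{f}\ge\e^{-CK}$. The claim follows from Lemma~\ref{lem:ext} and \eqref{eq:remez}, with $E=\omega\cap B_*$ and $M=\e^{CK}$.
\end{proof}

\section{Proof of the dynamical spectral inequality}\label{sec:proof}

\subsection{Main objective and choice of scales}
Fix a real function $\phi\in C_c^\infty(B(0,1))$ with $\norm{\phi}=1$, and consider the windowed Fourier transform
\[
 \cT f(x,\xi)=(2\pi)^{-d/2}\int_{\RR^d}\e^{-i\xi\cdot y}f(x+y)\phi(y)\dd y .
\]
The core of the proof is that a function which is nearly invisible from $\omega$ has a negligible transform away from the origin.

\begin{proposition}\label{prop:key}
Under the hypotheses of Theorem~\ref{thm:main}, there are constants $R_1$ and $C_1$ with the following property. Let $K$ be large, and let $f\in\Ran P_{K^2}$ satisfy $\norm{f}=1$ and
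\begin{equation}\label{eq:invisible}
 \norm{\e^{-itH}f}_{L^2(\omega)}\le\gamma^{C_1K^{2s}}\quad\text{for }\abs{t}\le K^{2s-2}.
\end{equation}
Then, for every $N\in\NN$,
\[
 \abs{\cT f(x_0,\xi_0)}\le C_NK^{-N}
 \quad\text{whenever } R_1\le\abs{x_0}\le\tfrac12K^{2/\tau},\ \abs{\xi_0}\le K .
\]
\end{proposition}

Until the end of Subsection~\ref{ssec:key}, we fix such $f$, $x_0$, $\xi_0$ and write $u(t,\cdot)=\e^{-itH}f$. This is a finite sum of eigenfunctions, so it is entire in $t$. Put $D=\abs{x_0}$ and
\[
 \ell=D^\sigma,\quad h=\frac\ell K,\quad \rho=\rho_0(2D)^\beta,\quad
 r=\rho\Bigl(\frac\rho\ell\Bigr)^{\frac1{d+1}},\quad \Lambda=\frac{c_1D}4,\quad m=AKr .
\]
The constant $A\ge1$ will be fixed in Subsection~\ref{ssec:key}. Until then, the constants $c,C$ do not depend on it. Since $\beta<\sigma<1$, we can take $R_1\ge2R_0$ so large that
\[
 r\le\rho\le\ell\le\Lambda/15 .
\]
We will increase $R_1$ finitely many times. From $D^\tau\le K^2$ and \eqref{eq:sigma} we obtain
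\begin{equation}\label{eq:scales}
 h\le K^{2s-2},\qquad Kr\Bigl(\frac r\rho\Bigr)^d=\frac{\rho^2}h,\qquad KrD^\alpha\lesssim K\ell\le K^{2s}.
\end{equation}
The last relation uses $\beta-\frac{\sigma-\beta}{d+1}+\alpha=\sigma$. In particular, $h$ is small when $K$ is large, and
\begin{equation}\label{eq:logK}
 \log K\lesssim\frac1h\le\frac{\rho^2}h\le Kr .
\end{equation}

\subsection{Smallness on intermediate balls}
Consider the closed set
\[
 \Omega=\{x\in\RR^d\colon\abs{u(t,x)}\le\e^{-m}\text{ for all }t\in[-h,h]\}.
\]

\begin{lemma}\label{lem:holes}
If $C_1/A$ is large enough, then $\Omega\cap B(x,3\rho)$ contains a ball of radius $r$ for every $x\in B(x_0,D/4)$.
\end{lemma}

\begin{proof}
For such $x$ we have $D/2\le\jap{x}\le2D$. By \eqref{eq:density}, the set $\omega$ has density at least $4^{-d}\gamma^{(2D)^\alpha}$ in $B(x,\rho)$. Fubini's theorem gives
\[
 \int_{B(x,2\rho)}\abs{\omega\cap B(y,r)}\dd y\ge\abs{B(0,r)}\,\abs{\omega\cap B(x,\rho)}.
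\]
Hence there is $y\in B(x,2\rho)$ such that $B=B(y,r)$ and $E=\omega\cap B$ satisfy $\abs{E}\ge8^{-d}\gamma^{(2D)^\alpha}\abs{B}$. We claim that $B\subset\Omega$.

Note that $D/2\le\abs{y}\le2D$ and $5r\le c_1\abs{y}$. By Lemma~\ref{lem:ext} and \eqref{eq:logK}, we have $\abs{u(t,\cdot)}\le\e^{Cm}$ on $\BB(y,5r)$ for real $t$. Suppose that $\sup_B\abs{u(t,\cdot)}>\e^{-m}$ for some $t\in[-h,h]$. Then \eqref{eq:remez}, the bound $r\ge1/K$, and \eqref{eq:scales} give
\[
 \norm{u(t,\cdot)}_{L^2(\omega)}\ge\gamma^{CmD^\alpha}\ge\gamma^{C'AK^{2s}}.
\]
For $C_1>C'A$ this contradicts \eqref{eq:invisible}.
\end{proof}

\subsection{A moving frame in complex time}
Cauchy's estimates give
\begin{equation}\label{eq:symbol}
 \abs{\partial^\nu V}\le C_\nu D^{\tau-\abs{\nu}}\quad\text{on }\BB(x_0,4\Lambda).
\end{equation}
Let $(q,p)$ solve Hamilton's equations $\dot q=2p$, $\dot p=-\nabla V(q)$ with initial value $(x_0,\xi_0)$. Equivalently,
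\[
 q(t)=x_0+2t\xi_0-2\int_0^t(t-t')\nabla V(q(t'))\dd t' .
\]
We have $h^2D^{\tau-2}\le(\ell/D)^2$, which is small for large $R_1$. The right-hand side is therefore a contraction on the set of holomorphic maps on $\{\abs{t}<2h\}$ with $\abs{q-x_0}\le5\ell$. Thus $q$ and $p$ are holomorphic on this disc and real for real $t$, and
\[
 \abs{q(t)-x_0}\le5\ell,\qquad\abs{p(t)}\le2K .
\]

We pass to the frame moving with this trajectory, as in the theory of semiclassical wave packets \cite{Hag}. With the bilinear dot product, set $S(t)=\int_0^t(p\cdot p-V(q))\dd t'$ and
\[
 v(t,z)=\e^{-iS(t)-ip(t)\cdot z}\,u(t,q(t)+z),\qquad\abs{t}<2h,\ z\in\BB(0,3\Lambda).
\]
By Lemma~\ref{lem:ext}, $v$ is holomorphic. The equation $i\partial_tu=-\Delta u+Vu$ persists for complex arguments, and the chain rule turns it into
\begin{equation}\label{eq:v}
 i\partial_tv=-\Delta v+\cR v,\qquad
 \cR(t,z)=V(q+z)-V(q)-\nabla V(q)\cdot z .
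\end{equation}
Since $\tau\le2$, it follows from \eqref{eq:symbol} that
\begin{equation}\label{eq:R}
 \abs{\cR(t,z)}\lesssim\abs{z}^2,\qquad\text{and}\qquad
 \abs{\partial_z^\nu\cR(t,z)}\le C_\nu\ \text{ for }\abs{z}\le1 .
\end{equation}
Moreover, $\abs{S}\lesssim K^2h\le KD$ and $\norm{u(t,\cdot)}\le\e^{2K^2h}$. Lemma~\ref{lem:ext} therefore gives the crude bound
\begin{equation}\label{eq:crude}
 \abs{v(t,z)}\le\e^{CKD}.
\end{equation}
For real arguments the phase has modulus one, so that
\begin{equation}\label{eq:real}
 \abs{v(t,y)}=\abs{u(t,q(t)+y)}\lesssim K^{d/2}.
\end{equation}
The next lemma extends the polynomial bound to $\Im t<0$.

\begin{lemma}\label{lem:half}
For $\abs{t}\le h$ with $\Im t<0$, and for $z\in\BB(0,\Lambda)$,
\[
 \abs{v(t,z)}\lesssim K^{d/2}\exp\Bigl(\frac{\abs{\Im z}^2}{4\abs{\Im t}}+Ch\abs{z}^2\Bigr).
\]
\end{lemma}

\begin{proof}
Write $t=a-ib$ and $z=y_0+2ib\eta$ with $a,b,y_0,\eta$ real. For $0\le\theta\le b$ and $y\in\RR^d$ with $\abs{y}\le\Lambda$, put
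\[
 w(\theta,y)=\e^{i\eta\cdot y-\theta\abs{\eta}^2}\,v(a-i\theta,\,y_0+y+2i\theta\eta).
\]
By \eqref{eq:v}, $w$ solves the heat equation
$\partial_\theta w=\Delta w-\cR(a-i\theta,y_0+y+2i\theta\eta)\,w$.
Since $\abs{y_0+2i\theta\eta}\le\abs{z}$, estimate \eqref{eq:R} provides a constant $C_2$ such that
\[
 (\partial_\theta-\Delta)\abs{w}^2\le C_2(\abs{y}^2+\abs{z}^2)\abs{w}^2 .
\]
We compare $\abs{w}^2$ with
\[
 Z(\theta,y)=\exp\Bigl(\mu(\theta)\abs{y}^2+\frac{d}{h}\,\theta+C_2\abs{z}^2\theta\Bigr),
 \qquad\mu(\theta)=\frac{h+\theta}{32h^2}.
\]
As $\mu\le1/(16h)$, for large $K$ we have
\begin{align*}
 \frac{(\partial_\theta-\Delta)Z}{Z}
 &=(\mu'-4\mu^2)\abs{y}^2+\frac dh-2d\mu+C_2\abs{z}^2\\
 &\ge\frac{\abs{y}^2}{64h^2}+C_2\abs{z}^2\ge C_2(\abs{y}^2+\abs{z}^2).
\end{align*}
At $\theta=0$, estimate \eqref{eq:real} gives $\abs{w}^2\lesssim K^dZ$. On $\abs{y}=\Lambda$ we have
\[
 Z\ge\exp\bigl(\Lambda^2/(32h)\bigr)=\exp(cKD^{2-\sigma}).
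\]
Since $\sigma<1$, this exceeds $\abs{w}^2$ by \eqref{eq:crude}, once $R_1$ is large. The parabolic comparison principle now gives $\abs{w}^2\lesssim K^dZ$ on the whole cylinder. Evaluate at $(\theta,y)=(b,0)$ and use $b\abs{\eta}^2=\abs{\Im z}^2/(4b)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{ssec:key}
We first show that $v$ is very small at the imaginary time $t_*=-ih/2$. The underlying principle is the classical logarithmic integral estimate for functions with one-sided spectrum; see \cite{HJ}.

Fix a real $y\in B(0,3\rho)$. The function $t\mapsto\log\abs{v(t,y)}$ is subharmonic. By Lemma~\ref{lem:half} and \eqref{eq:logK}, it is at most $C\rho^2/h$ on the half-disc $\{\abs{t}\le h,\ \Im t\le0\}$. By \eqref{eq:real}, it is at most $-m$ on
\[
 I_y=\{t\in[-h/2,h/2]\colon q(t)+y\in\Omega\}.
\]
By scaling, the harmonic measure of the half-disc seen from $t_*$ has density at least $c/h$ on $[-h/2,h/2]$. Therefore
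\[
 \log\abs{v(t_*,y)}\le C\frac{\rho^2}h-cm\frac{\abs{I_y}}h .
\]
Lemma~\ref{lem:holes} applies to $x=q(t)$ and gives
\[
 \int_{B(0,3\rho)}\abs{I_y}\dd y=\int_{-h/2}^{h/2}\abs{\Omega\cap B(q(t),3\rho)}\dd t\ge h\abs{B(0,r)} .
\]
We average over $y$ and use $m(r/\rho)^d=A\rho^2/h$ to obtain
\begin{equation}\label{eq:mean}
 \frac1{\abs{B(0,3\rho)}}\int_{B(0,3\rho)}\log\abs{v(t_*,y)}\dd y\le(C-cA)\frac{\rho^2}h .
\end{equation}

By Lemma~\ref{lem:half}, we also have $\abs{v(t_*,\cdot)}\le\exp(C\rho^2/h)$ on the complex ball $\BB(0,15\rho)$. Lemma~\ref{lem:log}\,(b) with $E=B=B(0,3\rho)$ thus turns \eqref{eq:mean} into
\[
 \log\sup_{B(0,3\rho)}\abs{v(t_*,\cdot)}\le(C'-c'A)\frac{\rho^2}h .
\]
We now fix $A$ so that $C'-c'A\le-1$, and then fix $C_1$ as in Lemma~\ref{lem:holes}. Since $\rho\ge1$,
\begin{equation}\label{eq:tiny}
 \sup_{B(0,1)}\abs{v(t_*,\cdot)}\le\e^{-1/h}.
\end{equation}

It remains to return from $t_*$ to $0$. This means solving a heat equation backwards, but we need the solution only when tested against a smooth function. For $0\le\theta\le h/2$ and $\varphi\in C_c^\infty(B(0,1))$, set
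\[
 J(\theta,\varphi)=\int v(-i\theta,y)\varphi(y)\dd y,\qquad
 L_\theta\varphi=\Delta\varphi-\cR(-i\theta,\cdot)\varphi .
\]
By \eqref{eq:v} and integration by parts,
\[
 J(\theta,\varphi)=J(h/2,\varphi)-\int_\theta^{h/2}J(\theta',L_{\theta'}\varphi)\dd\theta' .
\]
Let $a_j$ be the supremum of $\abs{J(\theta,\varphi)}$ over all such $\theta$ and $\varphi$ with $\norm{\varphi}_{C^{2j}}\le1$. Lemma~\ref{lem:half} and \eqref{eq:real} give $a_0\lesssim K^{d/2}$. The last identity, together with \eqref{eq:tiny} and \eqref{eq:R}, gives
\[
 a_{j+1}\le C\e^{-1/h}+C_jh\,a_j .
\]
By induction, $a_j\le C_j'(\e^{-1/h}+h^jK^{d/2})$ for every $j$. Finally, $\cT f(x_0,\xi_0)=(2\pi)^{-d/2}J(0,\phi)$ and $h\le K^{2s-2}$ with $s<1$. Taking $j$ large proves the proposition.\qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:obs}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\Ran P_\lambda$ with $\norm{f}=1$, and put $K^2=C_*\lambda$ with a large constant $C_*\ge1$. Since $K^{2s-2}\le\lambda^{s-1}$, it suffices to show that \eqref{eq:invisible} is impossible. We may enlarge $C_1$, as this only strengthens \eqref{eq:invisible}.

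Plancherel's theorem gives
\[
 \int\abs{\cT f(x,\xi)}^2\dd\xi=\int\abs{f(x+y)}^2\phi(y)^2\dd y,\qquad
 \iint\abs{\xi}^2\abs{\cT f}^2\le2\norm{\nabla f}^2+2\norm{\nabla\phi}^2 .
\]
In particular, $\abs{\cT f}^2$ is a probability density on $\RR^{2d}$. We have $\norm{\nabla f}^2+\int V\abs{f}^2\le\lambda$. By Chebyshev's inequality and part (i) of Assumption~\ref{ass}, the regions $\{\abs{\xi}>K\}$ and $\{\abs{x}>K^{2/\tau}/2\}$ together carry mass at most $C\lambda/K^2$. This is at most $1/4$ for large $C_*$.

Suppose that \eqref{eq:invisible} holds. The region in Proposition~\ref{prop:key} has volume polynomial in $K$, so it also carries mass at most $1/4$ for large $C_*$. Hence $\{\abs{x}<R_1\}$ carries mass at least $1/2$, and $\norm{f}_{L^2(B(0,R_1+1))}^2\ge1/2$. Lemma~\ref{lem:origin} gives $\norm{f}_{L^2(\omega)}\ge\gamma^{CK}$. Since $2s\ge1$, this contradicts \eqref{eq:invisible} at $t=0$ once $C_1>C$.
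\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obs}]
In this proof, constants may depend on $\gamma$. Let $f\in\Ran P_\lambda$ with $\norm{f}=1$. The function
\[
 \psi(z)=\log\norm{\exp(-z\lambda^{s-1}H)f}_{L^2(\omega)}-2\lambda^s
\]
is subharmonic and nonpositive for $\abs{z}<2$. By Theorem~\ref{thm:main}, it is at least $-C\lambda^s$ at some point of the segment $[-i,i]$. Lemma~\ref{lem:log}\,(a) implies $\int_0^1\psi(x)\dd x\ge-C\lambda^s$. By Jensen's inequality, there is $C_3$ with
\begin{equation}\label{eq:heat-spec}
 \norm{f}^2\le\e^{C_3\lambda^s}\int_0^{\lambda^{s-1}}\norm{\e^{-tH}f}_{L^2(\omega)}^2\dd t,
 \qquad f\in\Ran P_\lambda,\ \lambda\ge1 .
\end{equation}

We conclude with the telescoping argument of \cite{Mil10}. Put $\kappa=s/(1-s)$ and $M=2^\kappa C_3+2$. Given $T\le1$, define $\lambda$ by $\lambda^{s-1}=T/M$, so that $\lambda T=M\lambda^s$. Apply \eqref{eq:heat-spec} to $f=P_\lambda\e^{-TH/2}g$. Since $\norm{f-\e^{-TH/2}g}^2\le\e^{-\lambda T}\norm{g}^2$ and $\lambda^{s-1}\le T/2$, we get
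\[
 \norm{\e^{-TH}g}^2\le2\e^{C_3\lambda^s}
 \Bigl(\int_0^T\norm{\e^{-tH}g}_{L^2(\omega)}^2\dd t+\e^{-M\lambda^s}\norm{g}^2\Bigr).
\]
Set $b(T)=\frac12\exp(-C_3(M/T)^\kappa)=\frac12\e^{-C_3\lambda^s}$. The choice of $M$ ensures $\e^{-M\lambda^s}\le b(T/2)$. Hence
\[
 b(T)\norm{\e^{-TH}g}^2-b(T/2)\norm{g}^2\le\int_0^T\norm{\e^{-tH}g}_{L^2(\omega)}^2\dd t .
\]
Replace $T$ by $T_j=2^{-j}T$ and $g$ by $\e^{-T_jH}g$, and sum over $j\ge1$. The left-hand sides telescope, which gives \eqref{eq:obs} with $C_\obs^2=1/b(T/2)$. The case $T>1$ follows because the semigroup is contractive.
\end{proof}

\section{Obstructions to faster decay}\label{sec:obstructions}

\subsection{Proof of Theorem~\ref{thm:limits}}
We count dimensions. For part (b), the point is that a second order equation reduces the number of independent Taylor coefficients of order less than $n$ from about $n^d$ to about $n^{d-1}$. Counts of this kind appear in \cite{BK} and, for toral eigenfunctions, in \cite{GMZ}. Since $\omega_\alpha$ decreases with $\alpha$, we may assume equality in both hypotheses on $\alpha$.

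Let $R$ be large, let $Q=(3R,4R)^d$, and let $Q'$ be the $R$-neighbourhood of $Q$. Let $\cG$ be the span of the Dirichlet eigenfunctions of $-\Delta$ on $Q$ with eigenvalue at most $R^\tau$, extended by zero. Then
\begin{equation}\label{eq:dim}
 \dim\cG\ge cR^{d+d\tau/2}.
\end{equation}
Let $\cK$ be the set of $k\in\ZZ^d$ whose ball in \eqref{eq:model} meets $Q'$. It has at most $CR^d$ elements, and each satisfies $R\le\abs{k}\le6\sqrt dR$. Put $\lambda=K^2=C_4R^\tau$. We take $C_4$ so large that $6\sqrt dR\le K^{2/\tau}$ and the form of $H$ is at most $\lambda\norm{g}^2/10$ on $\cG$.

Let $g\in\cG$ with $\norm{g}=1$. Jensen's inequality for the spectral measure gives $\norm{\e^{-tH}g}\ge\e^{-\lambda t/10}$. Since $\abs{\e^{-tH}g}\le\e^{t\Delta}\abs{g}$, the Gaussian off-diagonal bound gives $\norm{\e^{-tH}g}_{L^2(\RR^d\setminus Q')}\le\e^{-R^2/(4t)}$. Fix $T$ with $8C_4T^2\le1$ and put $f=P_\lambda\e^{-TH}g$. As $\tau\le2$, for large $R$ and $0\le t\le T$ we obtain
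\begin{equation}\label{eq:fbounds}
 \norm{\e^{-tH}f}\ge\tfrac12\e^{-\lambda T/5},\qquad
 \norm{\e^{-tH}f}_{L^2(\RR^d\setminus Q')}\le2\e^{-\lambda T}.
\end{equation}

Let $n=\lfloor4\lambda TR^{-\alpha}\rfloor$. Call $F\in\Ran P_\lambda$ \emph{flat} if $\partial^\nu F(k)=0$ for all $\abs{\nu}<n$ and $k\in\cK$; for $n=0$ this is no condition. If $F$ is flat, then Lemma~\ref{lem:ext} with $a=1/K$ and the Schwarz lemma give, for large $R$,
\begin{equation}\label{eq:flat}
\begin{split}
 \norm{F}_{L^2(\omega_\alpha\cap Q')}
 &\le C\bigl(RK2^{-R^\alpha}\bigr)^{d/2}\bigl(K2^{-R^\alpha}\bigr)^n\norm{F}\\
 &\le\e^{-(n+1)R^\alpha/4}\norm{F}\le\e^{-\lambda T}\norm{F}.
\end{split}
\end{equation}

(a) Let $\alpha=\tau/2$. Flatness of $f$ imposes at most $CR^dn^d\lesssim T^dR^{d+d\tau/2}$ linear conditions on $g$. If $T$ is small enough, then by \eqref{eq:dim} they have a normalized solution for every large $R$. By \eqref{eq:fbounds} and \eqref{eq:flat}, we get $f\ne0$ and $\norm{f}_{L^2(\omega_\alpha)}\le6\e^{-4\lambda T/5}\norm{f}$. Letting $R\to\infty$ rules out \eqref{eq:spec} with $s<1$.

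(b) Let $\alpha(d-1)=d\tau/2$ and $M=\lceil8\lambda T\rceil\ge n$. We impose the conditions
\begin{equation}\label{eq:jets}
 \partial^\nu H^jf(k)=0\quad\text{for } k\in\cK,\ \abs{\nu}<n,\ j+\nu_d<M+n,
\end{equation}
but only for $\nu_d\in\{0,1\}$. Their number is at most $CR^dn^{d-1}M\lesssim T^dR^{d+d\tau/2}$. So for every sufficiently small $T$ and all large $R$ there is a normalized solution $g\in\cG$. For $\nu_d\ge2$ we have
\[
 \partial^\nu H^jf=\partial^{\nu-2e_d}\bigl(V-\partial_1^2-\dots-\partial_{d-1}^2-H\bigr)H^jf .
\]
Induction on $\nu_d$ thus shows that \eqref{eq:jets} holds without the restriction $\nu_d\le1$. In particular, $H^jf$ is flat for all $j<M$.

For $0\le t\le T$, the function $F_t=\sum_{j<M}(-tH)^jf/j!$ is therefore flat. By Taylor's theorem,
\[
 \norm{F_t-\e^{-tH}f}\le\frac{(\lambda T)^M}{M!}\le\e^{-M}\le\e^{-\lambda T},
\]
and so $\norm{F_t}\le2$. Together with \eqref{eq:fbounds} and \eqref{eq:flat}, this gives $\norm{\e^{-tH}f}_{L^2(\omega_\alpha)}\le5\e^{-\lambda T}$ for $0\le t\le T$. On the other hand, $\norm{\e^{-TH}f}\ge\frac12\e^{-\lambda T/5}$. Letting $R\to\infty$ contradicts \eqref{eq:obs}.\qed

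\subsection{Proof of Theorem~\ref{thm:smooth}}
In this subsection, constants depend only on $d,\tau,\alpha$. We construct quasimodes that vanish to high order at every lattice point. As in Meshkov's construction \cite{Mes}, one solution is cut off where another one dominates. Our functions are real, so a correction is needed along the nodal set.

\begin{lemma}\label{lem:gadget}
Let $d\ge2$. For every large $n\in\NN$ there are real $G,W\in C^\infty(\RR^d)$ such that $\Delta G=WG$, $G=1$ outside $B(0,1)$, and
\[
 \norm{W}_{C^1}\lesssim n^2,\qquad\norm{G}_{C^1}\le\e^{Cn},\qquad\abs{G(x)}\le\e^{Cn}\abs{x}^n .
\]
\end{lemma}

\begin{proof}
Let $Y$ be the zonal spherical harmonic of degree $n$ with value $1$ at the pole, and let $\mu=n(n+d-2)$. In the polar angle $\vartheta$, it solves $Y''+(d-2)\cot\vartheta\,Y'+\mu Y=0$. On $(0,\pi/2]$, the energy $\mathcal E=Y^2+(Y')^2/\mu$ is therefore nonincreasing, while $\vartheta^{2d-4}\mathcal E$ is nondecreasing. The first fact gives $\mathcal E\le1$, hence $Y\ge1/2$ for $\vartheta\le1/(2\sqrt\mu)$. The second fact and symmetry then give
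\begin{equation}\label{eq:zonal}
 \abs{Y}+\abs{\nabla Y}\ge cn^{2-d}\quad\text{on }\mathbb S^{d-1}.
\end{equation}
Derivatives of $Y$ of any fixed order grow at most polynomially in $n$.

Put $\Pi(x)=(2\abs{x})^{2-d-n}$ and regard $Y$ as homogeneous of degree zero, so that $\Pi Y$ is harmonic away from the origin. Fix smooth radial functions $\chi_1,\chi_2,\chi_3$ that increase from $0$ to $1$ across the shells $\frac17\le\abs{x}\le\frac16$, $\frac14\le\abs{x}\le\frac13$, and $\frac34\le\abs{x}\le1$, respectively. Define
\[
 G_0=(1-\chi_3)\,(2\abs{x})^{n-(2n+d-2)\chi_1}\,Y+\chi_2 .
\]
Off the three shells, $G_0$ is harmonic, and there we set $G=G_0$ and $W=0$.

On the first shell, $G_0=\varphi(\abs{x})Y$ with $\varphi>0$ and $\norm{\log\varphi}_{C^3}\lesssim n$. We set $G=G_0$ and
\[
 W=\frac{\varphi''}\varphi+\frac{d-1}{\abs{x}}\frac{\varphi'}\varphi-\frac\mu{\abs{x}^2},
\]
which is $O(n^2)$ in $C^1$. On the third shell, $G_0-1$ is $O(\e^{-cn})$ in $C^3$, and we set $G=G_0$ and $W=\Delta G/G$.

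On the second shell, $G_0=\Pi Y+\chi_2$ and $\Pi\ge(3/2)^n$. By \eqref{eq:zonal}, we have $\abs{G_0}+\abs{\nabla G_0}\ge n^{-C}\Pi$ there, while $\abs{\partial^\nu G_0}\le n^C\Pi$ for $\abs{\nu}\le4$. Set
\[
 a=-\frac{\Delta\chi_2}{2(G_0^2+\abs{\nabla G_0}^2)},\qquad G=G_0(1+aG_0).
\]
The function $a$ extends smoothly by zero outside the shell, and $\abs{\partial^\nu a}\le n^C\Pi^{-2}$ for $\abs{\nu}\le3$. Since $\Delta G_0+2a\abs{\nabla G_0}^2=-2aG_0^2$, we find that $\Delta G=WG$ with
\[
 W=\frac{G_0\Delta a+4\nabla a\cdot\nabla G_0+2a\Delta\chi_2-2aG_0}{1+aG_0}.
\]
Both the numerator and $aG_0$ are $O(\e^{-cn})$ in $C^1$. All pieces fit together smoothly, and the bounds on $G$ follow from its definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Mollify at scale $1/8$ the step function equal to $\abs{k}$ on $k+[-1/2,1/2)^d$, $k\in\ZZ^d$. The result $\Theta$ is constant on each ball $B(k,1/3)$, has bounded derivatives of every positive order, and satisfies $\Theta(x)=\abs{x}+O(1)$. With $G$ and $W$ from Lemma~\ref{lem:gadget}, set
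\begin{align*}
 U_n(x)&=\e^{-n\Theta(x)}\prod_{k\in\ZZ^d}G(3(x-k)),\\
 W_n(x)&=n^2\abs{\nabla\Theta(x)}^2-n\Delta\Theta(x)+9\sum_{k\in\ZZ^d}W(3(x-k)).
\end{align*}
Then $\Delta U_n=W_nU_n$ and $\norm{W_n}_{C^1}\le C_5n^2$. Moreover,
\[
 \abs{U_n}+\abs{\nabla U_n}\le\e^{Cn-n\abs{x}},\qquad\norm{U_n}_{L^2(B(0,1/2))}\ge\e^{-Cn},
\]
and $\abs{U_n(x)}\le\e^{Cn}\abs{x-k}^n$ on each $B(k,1/3)$.

For large $j$, let $R_j=10^j$, $y_j=R_je_1\in\ZZ^d$, $n_j=\lceil R_j^{\tau/2}\rceil$, and $\lambda_j=2C_5n_j^2$. Choose $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/2)$, and define
\[
 V(x)=\jap{x}^\tau+\sum_j\chi\Bigl(\frac{2(x-y_j)}{R_j}\Bigr)
 \bigl(\lambda_j+W_{n_j}(x-y_j)-\jap{x}^\tau\bigr).
\]
The summands have disjoint supports, and $\lambda_j+W_{n_j}$ is comparable to $R_j^\tau$. Hence $V$ is smooth and satisfies \eqref{eq:ZZ}. For $g_j(x)=\chi(4(x-y_j)/R_j)\,U_{n_j}(x-y_j)$ and large $j$, the bounds on $U_n$ give
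\[
 \norm{g_j}\ge\e^{-Cn_j},\qquad
 \norm{(H-\lambda_j)g_j}\le\e^{-cn_jR_j},\qquad
 \norm{g_j}_{L^2(\omega_\alpha)}\le\e^{-cn_jR_j^\alpha}.
\]
By Duhamel's formula, $\norm{\e^{-tH}g_j-\e^{-t\lambda_j}g_j}\le t\e^{-cn_jR_j}$. So \eqref{eq:obs} with $\omega=\omega_\alpha$ would imply
\[
 \exp(-T\lambda_j-Cn_j)\le C_T\exp\bigl(-cn_jR_j^{\min\{\alpha,1\}}\bigr)
\]
with $C_T$ independent of $j$. Since $\lambda_j\lesssim n_jR_j^{\tau/2}$, it would follow that
\[
 cR_j^{\min\{\alpha,1\}}\le CTR_j^{\tau/2}+O(1)\quad\text{as }j\to\infty .
\]
For $\alpha=\tau/2$ this is false when $T$ is small. For $\tau<2$ and $\alpha>\tau/2$ it is false for every $T$.
\end{proof}

\end{document}
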